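\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,text={140mm,225mm},centering]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CQ}{\mathcal{C}_{\mathbb{Q}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\title{Alternating plumbings, branched covers, and rational concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K40}

\begin{abstract}
We find all relations in the smooth rational concordance group among the two-bridge knots $C(2n_1,\dots,2n_{2g})$ with $n_i>0$, in every genus. In particular, such a knot is rationally slice exactly when it is ribbon or amphichiral. More generally, the arborescent knots obtained by plumbing annuli with alternating signs along trees are linearly independent, apart from three explicit families. The proof applies Donaldson's theorem to $p$-fold branched covers and lets $p$ tend to infinity.
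\end{abstract}

\maketitle

\section{Introduction}

A knot $K\subset S^3$ is \emph{rationally slice} if it bounds a smoothly embedded disk in some smooth rational homology $4$-ball with boundary $S^3$. The quotient of the concordance group $\mathcal C$ by the rationally slice knots is the \emph{rational concordance group} $\CQ$. Cochran deduced from work of Fintushel and Stern \cite{FS84} that the figure-eight knot is rationally slice, and Kawauchi \cite{Kaw09} proved the same for every strongly negative amphichiral knot. Much about $\CQ$ is unknown, including whether it has any torsion \cite{Lee25}.

Lisca \cite{Lis07a,Lis07b} found all relations among two-bridge knots in $\mathcal C$. His argument begins with the double cover branched along a slice disk. This cover need not exist when the disk lies in a rational homology ball, and the corresponding problem in $\CQ$ has remained open. Partial results for twist knots appear in \cite{Cha07,Lee24}. The strongest result so far is due to Lee \cite{Lee25}: a two-bridge knot of genus one has infinite order in $\CQ$ unless it is ribbon or amphichiral.

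We solve the problem, in every genus, for the two-bridge knots whose even continued fraction is positive. For a string $\n=(n_1,\dots,n_{2g})$ of positive integers, let $K(\n)$ be the two-bridge knot with fraction
\[
2n_1+\cfrac{1}{2n_2+\cfrac{1}{\ddots+\cfrac{1}{2n_{2g}}}}.
\]
In Conway's notation this is $C(2n_1,\dots,2n_{2g})$, and we call it an \emph{even two-bridge knot}. It is invertible and has genus $g$. Reversing the string gives the mirror image. We say that $\n$ is \emph{exceptional} if it has one of the following forms:
\begin{enumerate}[label=(\Roman*)]
\item $(n_1,\dots,n_{g-1},n_g,n_g,n_{g-1},\dots,n_1)$;
\item $(n_1,\dots,n_{g-1},n_g,n_g\pm1,n_{g-1},\dots,n_1)$;
\item $(a,1,b,a,1,b)$.
\end{enumerate}

\begin{thmx}\label{thm:A}
Let $K$ be a connected sum of even two-bridge knots. The following are equivalent.
\begin{enumerate}
\item $K$ has finite order in $\CQ$.
\item $K$ is rationally slice.
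\item $K\# K$ is ribbon.
\item The summands $K(\n)$ with $\n$ not exceptional can be grouped into pairs of mirror images.
\end{enumerate}
In particular, an even two-bridge knot is rationally slice if and only if it is ribbon or amphichiral, and the even two-bridge knots generate a free abelian subgroup of $\CQ$.
\end{thmx}

That (4) implies the other conditions follows from known constructions. In cases (II) and (III) the knot $K(\n)$ is ribbon, since it lies in one of the families $C(a,\dots,w,x,x+2,w,\dots,a)$ and $C(2a,2,2b,2a,2,2b)$ of Casson and Gordon \cite{CG86}, up to mirror image. Explicit ribbon presentations are given in \cite{Lam21}. In case (I) the knot is amphichiral and invertible, so $K(\n)\#K(\n)$ is ribbon. An amphichiral two-bridge knot is hyperbolic, hence strongly negative amphichiral \cite{Kaw79}, hence rationally slice \cite{Kaw09}. Thus (4) implies (2) and (3), and each of these implies (1).

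We prove that (1) implies (4) for a much larger class of knots. An \emph{alternating tree} is a finite tree with a perfect matching whose vertices carry non-zero integer weights, adjacent weights having opposite signs. Given such a tree $\Gamma$, take an unknotted annulus for each vertex, with the number of full twists given by the weight, and plumb these annuli according to $\Gamma$. The perfect matching ensures that the boundary is a knot. This arborescent knot depends on choices, such as the order of the plumbing squares around each annulus and the orientation. We write $K_\Gamma$ for the result of any set of choices. For a disjoint union $\Gamma$ of alternating trees, $K_\Gamma$ denotes a connected sum of knots associated with the components. Negating all weights gives $-\Gamma$, and the concordance inverse of $K_\Gamma$ is a knot $K_{-\Gamma}$.

Let $\Gamma_0$ be a tree with non-zero weights of alternating signs, not necessarily with a perfect matching. For a vertex $x$ of $\Gamma_0$, let $x'$ be the corresponding vertex of $-\Gamma_0$. An alternating tree is \emph{exceptional} if it arises from some $\Gamma_0\sqcup-\Gamma_0$ in one of the following ways:
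\begin{enumerate}[label=(\Roman*)]
\item add an edge $xx'$;
\item add an edge $xx'$, and increase the absolute value of the weight of $x$ by one;
\item add an edge $xy'$, where $x$ and $y$ are the two neighbors of a bivalent vertex of $\Gamma_0$ of weight $\pm1$.
\end{enumerate}

\begin{thmx}\label{thm:B}
Let $\Gamma$ be a disjoint union of alternating trees, and suppose that $K_\Gamma$ has finite order in $\CQ$. Then each non-exceptional alternating tree $\Theta$ occurs as a component of $\Gamma$ exactly as often as $-\Theta$ does.

Consequently, if $\Theta_1,\dots,\Theta_k$ are non-exceptional alternating trees with $\Theta_i\not\cong\pm\Theta_j$ for $i\neq j$, then $K_{\Theta_1},\dots,K_{\Theta_k}$ are linearly independent in $\CQ$.
\end{thmx}

The second statement follows from the first because a tree with $\Theta\cong-\Theta$ has type (I). Indeed, such an isomorphism fixes no vertex, so it reverses an edge and exchanges the two halves of the tree.

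With a suitable sign convention, $K(\n)$ bounds the plumbing along the path with weights $n_1,-n_2,\dots,-n_{2g}$ \cite[Chapter~12]{BZ03}. The negative of this path is the path of the reversed string. A path has type (I), (II) or (III) precisely when its string does; in case (III), note that $x$ and $y$ must be the two ends of $\Gamma_0$. Hence Theorem~\ref{thm:B} completes the proof of Theorem~\ref{thm:A}. A basis of the subgroup in Theorem~\ref{thm:A} is obtained by choosing one knot from each non-exceptional mirror pair.

Our starting point is an idea of Aceto, Kim, Park, and Ray \cite{AKPR21}. When the double branched cover is of no use, they pass to a cover of higher order, construct a semidefinite filling by hand, and apply Donaldson's theorem. In this way they separated pretzel links from their ribbon mutants. Lee \cite{Lee25} observed that covers of large prime order obstruct rational sliceness, and he analyzed their lattices in genus one. As in \cite{CHH13}, his definite fillings come from blowing up crossings of one sign, and so do ours.

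To reach arbitrary genus we make three changes. First, we keep track of the deck group; equivariant lattice embeddings were used for symmetric knots by Boyle and Issa \cite{BI22}. Second, we follow Lisca in using both orientations, but we place the two diagonalizations inside a single indefinite lattice, which forces them to be compatible. Third, we let the order of the cover tend to infinity. Donaldson's theorem was applied to a whole sequence of cyclic covers in \cite{FHMT07,Kaw18}, in order to study closed $4$-manifolds with infinite cyclic fundamental group. Our passage to the limit is a form of the rectification principle of additive combinatorics \cite{BLR98}.

The outcome is an obstruction stated over $\Z[t^{\pm1}]$ (Theorem~\ref{thm:obstruction}): a certain matrix of equivariant linking numbers must be a corner of an indefinite unitary matrix. In Section~\ref{sec:proof} we extract from this unitary matrix a doubly stochastic matrix indexed by the positive and negative vertices of $\Gamma$. Since $\Gamma$ has no cycles, it is a permutation matrix. We then show that the resulting matching is almost an automorphism of $\Gamma$.

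\begin{remark}
We do not treat two-bridge knots whose even continued fraction has entries of both signs. The surgery presentations used below make a knot H-slice in connected sums of copies of $\mathbb{CP}^2$ with either orientation. Brod \cite{Bro26} has shown that this fails for some two-bridge knots with vanishing signature, so the general case needs a further idea.
\end{remark}

\begin{remark}
Theorem~\ref{thm:B} holds for all choices made in constructing $K_\Gamma$, and therefore says nothing about the mutations that change these choices. We do not decide which knots associated with exceptional trees other than paths are rationally slice.
\end{remark}

\section{A rational slicing obstruction}\label{sec:obstruction}

In this section we prove Theorem~\ref{thm:obstruction}. Let $\Lambda=\Z[t^{\pm1}]$ and $\Lambda_p=\Lambda/(t^p-1)$, with the involution $\bar t=t^{-1}$. For a matrix $X$ over either ring, $X^*$ is its conjugate transpose, and $\|X\|^2$ is the sum of the squares of all coefficients of all entries. Equivalently, $\|X\|^2$ is the constant term of the trace of $XX^*$, or of $X^*X$. The units of $\Lambda$ are the elements $\pm t^k$. They are exactly the elements $f$ with $\|f\|^2=1$.

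Let $U\subset S^3$ be an unknot. Let $L=L_+\sqcup L_-$ be an oriented unlink disjoint from $U$, each component of which has linking number zero with $U$. Give the $r$ components of $L_+$ framing $+1$ and the $s$ components of $L_-$ framing $-1$. Surgery on any sublink of $L$ then yields $S^3$. Choose a generator $t$ of the deck group of the infinite cyclic cover of $S^3\smallsetminus U$, and a lift $\ell_i$ of each component of $L$. The \emph{equivariant linking matrix} has entries $\sum_k\lk(\ell_i,t^k\ell_j)\,t^k$, where self-linking numbers are computed with the lifted framings.

\begin{definition}\label{def:presentation}
The pair $(U,L)$ is a \emph{bipartite presentation} of a knot $K$, with matrix $D$, if the following hold.
\begin{enumerate}[label=(\alph*)]
\item Surgery on $L$ turns $U$ into $K$.
\item Surgery on $L_+$ alone, or on $L_-$ alone, leaves $U$ unknotted.
\item The equivariant linking matrix is $\left(\begin{smallmatrix}I_r&D\\ D^*&-I_s\end{smallmatrix}\right)$.
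\end{enumerate}
\end{definition}

\begin{definition}
Put $J=I_r\oplus-I_s$. A \emph{completion} of an $r\times s$ matrix $D$, over $\Lambda$ or $\Lambda_p$, is a square matrix
\[
G=\begin{pmatrix}B&D\\ C&E\end{pmatrix}\quad\text{with}\quad GJG^*=J.
\]
\end{definition}

A completion is invertible, so it also satisfies $G^*JG=J$. From these two equations we obtain
\begin{equation}\label{eq:blocks}
BB^*=I+DD^*,\quad E^*E=I+D^*D,\quad EE^*=I+CC^*,\quad BC^*=DE^*.
\end{equation}

We use Donaldson's theorem in the following form \cite{Don87}: if the intersection form of a closed, oriented, smooth $4$-manifold is definite, then it is diagonalizable over $\Z$. There is no assumption on the fundamental group.

\begin{proposition}\label{prop:modp}
Suppose that $K$ is rationally slice and has a bipartite presentation with matrix $D$. Then $D$ has a completion over $\Lambda_p$ for all but finitely many primes~$p$.
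\end{proposition}

\begin{proof}
Let $K$ bound a disk in a rational homology ball $\mathcal V$. Let $p$ be an odd prime for which $\mathcal V$ is an $\F_p$-homology ball. The $p$-fold cyclic cover $W$ of $\mathcal V$ branched along the disk is a rational homology ball bounded by $\Sigma_p(K)$; see \cite[Lemma~2]{CG86} and \cite[Theorem~1.2]{Lee25}. Indeed, the inclusion of a meridian into the disk exterior is an $\F_p$-homology equivalence. This property passes to the $p$-fold covers, because $\F_p[\Z/p]$ has a filtration with trivial quotients. Restoring the branch set then kills the lifted meridian.

The $p$-fold cover of $S^3$ branched along $U$ is $S^3$, and $L$ lifts to a framed link in it with $p(r+s)$ components. Let $T$ be the trace of the surgery on this link, so that $\partial T=\Sigma_p(K)$. The deck transformation $t$ extends over both $T$ and $W$. It therefore acts on the closed manifold $Z=T\cup-W$. Give $H=H_2(Z)/\mathrm{torsion}$ the hermitian form
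\[
\langle x,y\rangle=\sum_{k\in\Z/p}(x\cdot t^ky)\,t^k\in\Lambda_p.
\]
By the Mayer--Vietoris sequence, $H_2(T)$ is a submodule of finite index in $H$. It is free over $\Lambda_p$, with a basis $\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_s$ given by the handles attached along the chosen lifts of $L_+$ and $L_-$. The Gram matrix of this basis is the reduction of the matrix in Definition~\ref{def:presentation}(c).

Let $H_+$ and $H_-$ be the submodules spanned by the $\xi_i$ and by the $\eta_j$. As integral lattices they are $(\Z^{pr},I)$ and $(\Z^{ps},-I)$, and $H$ has rank $p(r+s)$. Hence $H=H_-\oplus H_-^\perp$, where $H_-^\perp$ is positive definite of rank $pr$.

Let $T_-\subset T$ be the trace of the surgery on the lifts of $L_-$. By Definition~\ref{def:presentation}(b), its boundary is $S^3$. Replacing $T_-$ by a $4$-ball in $Z$ gives a closed smooth $4$-manifold with intersection lattice $H_-^\perp$. By Donaldson's theorem, $H_-^\perp\cong(\Z^{pr},I)$.

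The isometry $t$ permutes the $pr$ pairs $\pm e$ of unit vectors in $H_-^\perp$. Since $p$ is odd, $t$ fixes both vectors of any pair that it preserves. So the trace of $t$ on $H_-^\perp$ is the number of preserved pairs. This trace is zero, because $H_-^\perp\otimes\Q\cong(H_2(T)/H_-)\otimes\Q$ is free over $\Q[\Z/p]$. Thus $\Z/p$ permutes the pairs freely. Taking one vector from each orbit of pairs gives a $\Lambda_p$-basis $e_1,\dots,e_r$ of $H_-^\perp$ with $\langle e_i,e_j\rangle=\delta_{ij}$.

The same argument applies with $L_+$ in place of $L_-$ and the orientation reversed. It gives a $\Lambda_p$-basis $f_1,\dots,f_s$ of $H_+^\perp$ with $\langle f_i,f_j\rangle=-\delta_{ij}$. Now $(\xi,f)$ and $(e,-\eta)$ are two bases of $H$, and both have Gram matrix $J$. The matrix $G$ whose rows express the first basis in terms of the second satisfies $GJG^*=J$. Its upper right block is $(\langle\xi_i,\eta_j\rangle)=D$.
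\end{proof}

We next remove the dependence on $p$. Write $D^{\oplus c}$ for the block sum of $c$ copies of~$D$.

\begin{proposition}\label{prop:limit}
Let $D$ be a matrix over $\Lambda$ that has a completion over $\Lambda_p$ for infinitely many primes $p$. Then $D^{\oplus c}$ has a completion over $\Lambda$ for some $c\geq1$.
\end{proposition}

\begin{proof}
Let $G_p$ be a completion over $\Lambda_p$, with blocks $B,D,C,E$. By \eqref{eq:blocks},
\[
\|B\|^2=r+\|D\|^2,\qquad \|E\|^2=s+\|D\|^2,\qquad \|C\|^2=\|D\|^2.
\]
So the entries of $B$, $C$ and $E$ are sums of monomials $\pm t^k$ whose total number is bounded independently of $p$. After passing to an infinite set of primes, we may assume that the number $N$ of monomials, their signs, and the entries in which they occur do not depend on~$p$.

Let $\mathcal A$ be the free abelian group on $t_0,\dots,t_N$. Replace $t$ by $t_0$ in $D$, and replace the $i$-th monomial by $\pm t_i$. This gives a single matrix $\mathcal G$ over $\Z[\mathcal A]$, together with homomorphisms $\phi_p\colon\mathcal A\to\langle t\mid t^p\rangle$ such that $\phi_p(t_0)=t$ and $\phi_p(\mathcal G)=G_p$.

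Only finitely many elements of $\mathcal A$ occur in $\mathcal GJ\mathcal G^*-J$. Passing again to an infinite set of primes, we may assume that their partition into fibers of $\phi_p$ does not depend on $p$. Let $\mathcal A'$ be the largest quotient of $\mathcal A$ in which elements of the same part become equal. In each entry of $\mathcal GJ\mathcal G^*-J$, the coefficients sum to zero over each part. Hence $\mathcal GJ\mathcal G^*=J$ over $\Z[\mathcal A']$.

Infinitely many $\phi_p$ factor through $\mathcal A'$, so $t_0$ has infinite order in $\mathcal A'$. There is therefore a homomorphism from $\mathcal A'$ to an infinite cyclic group $\langle u\rangle$ that sends $t_0$ to $u^c$ for some $c\geq1$. The image of $\mathcal G$ is a completion of $D(u^c)$ over $\Z[u^{\pm1}]$.

Finally, let $R$ be the $c\times c$ matrix over $\Lambda$ with $R_{i,i+1}=1$ for $i<c$, with $R_{c,1}=t$, and with all other entries zero. Then $R^*=R^{-1}$ and $R^c=tI$. Substituting $R$ for $u$ and reordering the indices gives a completion of $D^{\oplus c}$ over $\Lambda$.
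\end{proof}

Together, the two propositions give our obstruction.

\begin{theorem}\label{thm:obstruction}
If a rationally slice knot has a bipartite presentation with matrix $D$, then $D^{\oplus c}$ has a completion over $\Z[t^{\pm1}]$ for some $c\geq1$. \qed
\end{theorem}

The integer $c$ is needed. For the figure-eight knot we may take $D=1-t$. This has no completion over $\Lambda$, since $1+D\bar D$ takes the non-square value $5$ at $t=-1$. However, $1-u^2$ has the completion with $B=\bar E=1+u-u^{-1}$ and $C=1-u^{-2}$.

\section{Proof of Theorem~\ref{thm:B}}\label{sec:proof}

Let $\Gamma$ be a disjoint union of alternating trees. Let $V_+$ and $V_-$ be its sets of positive and negative vertices, so that $|V_+|=|V_-|$. Write $n(x)$ for the absolute value of the weight of $x$, and write $x\sim y$ if $x$ and $y$ are adjacent. We put $z=(1-t)(1-t^{-1})$.

In Section~\ref{sub:construction} we construct a bipartite presentation of $K_\Gamma$. In Section~\ref{sub:matching} we show that a completion of its matrix determines a bijection between $V_+$ and $V_-$. In Section~\ref{sub:automorphism} we compare this bijection with the edges of $\Gamma$ and finish the proof.

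\subsection{Construction of a bipartite presentation}\label{sub:construction}

\begin{lemma}\label{lem:unknot}
Let $S$ be a plumbing of unknotted annuli according to $\Gamma$, with arbitrary numbers of full twists. If all annuli indexed by $V_-$ are untwisted, or all annuli indexed by $V_+$ are untwisted, then $\partial S$ is the unknot.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is a tree with $2g$ vertices and that the annuli of $V_-$ are untwisted. Each of the $2g-1$ edges has exactly one end in $V_-$, and $|V_-|=g$. So some $w\in V_-$ is a leaf. Let $v$ be its neighbor.

The core of the annulus $w$ bounds a compressing disk for $S$. Compressing deletes this annulus and cuts the annulus $v$ open into a disk, without changing the boundary knot. What remains is a boundary connected sum of plumbings along the components of $\Gamma\smallsetminus\{v,w\}$. This forest has a perfect matching, so the lemma follows by induction.
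\end{proof}

An \emph{edge matrix} for $\Gamma$ is a $V_-\times V_+$ matrix over $\Lambda$ whose $(w,v)$ entry is a unit if $w\sim v$ and is zero otherwise. A forest has at most one perfect matching, so the determinant of an edge matrix is a unit.

Put $r=\sum_{v\in V_+}n(v)$, and divide $\{1,\dots,r\}$ into \emph{blocks} of sizes $n(v)$. Let $P_+$ be the $V_+\times r$ matrix whose row $v$ is the indicator vector of the block of $v$. Define $s$ and $P_-$ in the same way from $V_-$. Then $N_\pm=P_\pm P_\pm^T$ is the diagonal matrix with entries $n(x)$, $x\in V_\pm$.

\begin{proposition}\label{prop:presentation}
For some edge matrix $\eps$, the knot $K_\Gamma$ has a bipartite presentation with matrix
\begin{equation}\label{eq:D}
D=(1-t)\,P_+^T\eps^{-1}P_-.
\end{equation}
\end{proposition}

\begin{proof}
Let $S$ be the surface obtained from the plumbing that defines $K_\Gamma$ by removing all twists. By Lemma~\ref{lem:unknot}, $U=\partial S$ is the unknot. For each vertex $x$, let $\gamma_x$ be a small circle around the annulus $x$, away from the plumbing squares. Let $L_\pm$ consist of $n(x)$ parallel copies of $\gamma_x$ for each $x\in V_\pm$. We count twists as positive when they are produced by $+1$-surgery on such a circle; the opposite convention only replaces $\Gamma$ by $-\Gamma$. Then condition (a) of Definition~\ref{def:presentation} holds, and condition (b) follows from Lemma~\ref{lem:unknot}.

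Let $c_x$ be the core of the annulus $x$, and orient $\gamma_x$ so that $\lk(c_y,\gamma_x)=\delta_{xy}$. Let $\theta_{xy}=\lk(c_x^+,c_y)$ be the Seifert matrix of $S$. If $x\sim y$, then one of $\theta_{xy},\theta_{yx}$ is $\pm1$ and the other is zero. All other entries vanish, since the annuli are untwisted. With respect to the decomposition $V_+\sqcup V_-$ we therefore have
\[
\theta-t\theta^T=\begin{pmatrix}0&t\eps^*\\ -\eps&0\end{pmatrix}
\]
for an edge matrix $\eps$.

Let $Y$ be the exterior of $U$ cut open along $S$. It contains $2$-chains $X_x^\pm$ with
\[
\partial X_x^+=c_x^+-\sum_y\theta_{xy}\gamma_y,\qquad
\partial X_x^-=c_x^--\sum_y\theta_{yx}\gamma_y.
\]
The circles $\gamma_y$ and their parallel copies form an unlink. So each $X_x^\pm$ has intersection number $\delta_{xy}$ with a parallel copy of $\gamma_y$. Lift all of this to one copy of $Y$ in the infinite cyclic cover, and choose $t$ so that $tc_x^-=c_x^+$. The chain $tX_x^--X_x^+$ has boundary $\sum_y(\theta_{xy}-t\theta_{yx})\gamma_y$. Its equivariant intersection number with a parallel copy of $\gamma_y$ is $(t-1)\delta_{xy}$. The equivariant linking matrix of the $0$-framed circles $\gamma_x$ is thus
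\[
(t-1)(\theta-t\theta^T)^{-1}=\begin{pmatrix}0&(1-t)\eps^{-1}\\ (1-t^{-1})(\eps^*)^{-1}&0\end{pmatrix}.
\]
Passing to parallel copies and adding the framings $\pm1$ gives condition (c), with $D$ as in~\eqref{eq:D}.
\end{proof}

\subsection{From a completion to a matching}\label{sub:matching}

Here and in the two lemmas of Section~\ref{sub:automorphism}, we assume that $\eps$ is an edge matrix for $\Gamma$ and that the matrix \eqref{eq:D} has a completion $G$ over $\Lambda$.

\begin{lemma}\label{lem:Phi}
There are an edge matrix $\eps'$ and a $V_-\times V_+$ matrix $\Phi$ over $\Lambda$ such that $\Phi(1)=\eps(1)$ and
\begin{gather}
\Phi N_+^{-1}\Phi^*=\eps N_+^{-1}\eps^*+zN_-,\label{eq:rows}\\
\Phi^*N_-^{-1}\Phi=\eps'^*N_-^{-1}\eps'+zN_+,\label{eq:cols}\\
\Phi_{wv}\equiv\eps_{wv}\pmod{n(v)},\qquad \Phi_{wv}\equiv\eps'_{wv}\pmod{n(w)}.\label{eq:cong}
\end{gather}
\end{lemma}

\begin{proof}
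We may permute the first $r$ columns of $G$ and multiply them by units, and we may do the same to the last $s$ rows. The result is again a completion of $D$. We begin by normalizing $B$ with the familiar argument for vectors of square two, used for example in \cite{AKPR21,Lee25}.

Since $D(1)=0$, the matrix $B(1)$ is integral and orthogonal. So we may assume that $B(1)=I$. Let $\mathbf e_i$ be the standard row vectors, and let $\mathcal R$ be the span of the differences $\mathbf e_i-\mathbf e_j$ with $i$ and $j$ in the same block. For $x\in\mathcal R$ we have $xD=0$, so $xBB^*=x$ by \eqref{eq:blocks}.

Fix an index $j$ in each block, and let $i\neq j$ lie in the same block. The vector $(\mathbf e_i-\mathbf e_j)B$ has $\|\cdot\|^2=2$, and its value at $t=1$ is $\mathbf e_i-\mathbf e_j$. It therefore equals $t^{k_i}\mathbf e_i-t^{l_i}\mathbf e_j$ for some integers $k_i,l_i$. The hermitian product of two such vectors from the same block is $1$, so $l_i$ does not depend on $i$. After multiplying the columns of $B$ by powers of $t$, we have $xB=x$ for all $x\in\mathcal R$. Then also $xB^*=xBB^*=x$. Thus each entry of $B-I$ depends only on the blocks containing its row and its column. The same argument applies to $E^*$, and we obtain
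\[
B=I+P_+^TAP_+,\qquad E^*=I+P_-^TA'P_-,\qquad A(1)=0,\quad A'(1)=0,
\]
for square matrices $A$ and $A'$ over $\Lambda$.

Put $\beta=I+AN_+$ and $\beta'=I+N_-A'$. Then $BP_+^T=P_+^T\beta$ and $P_-E^*=\beta'P_-$. Moreover, $\det\beta=\det B$ and $\det\beta'=\det E^*$. The relation $BC^*=DE^*$ gives
\[
C^*=(1-t)P_+^TMP_-,\qquad\text{where } M=\beta^{-1}\eps^{-1}\beta'.
\]
The entries of $(1-t)M$ are entries of $C^*$, so they lie in $\Lambda$. They vanish at $t=1$ because $\beta(1)=I$. Hence $M$ is a matrix over $\Lambda$. By \eqref{eq:blocks},
\[
\det B\cdot\overline{\det B}=\det(I+DD^*)=\det(I+D^*D)=\det E\cdot\overline{\det E},
\]
so $\det M\cdot\overline{\det M}=1$ and $M$ is invertible over $\Lambda$. Define
\[
\eps'=M^{-1},\qquad \Phi=\eps\beta=\beta'\eps'.
\]
Then $\Phi(1)=\eps(1)=\eps'(1)$, and the two expressions for $\Phi$ give \eqref{eq:cong}.

The relations $BB^*=I+DD^*$ and $EE^*=I+CC^*$ read
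\[
A+A^*+AN_+A^*=z\,\eps^{-1}N_-(\eps^{-1})^*,\qquad
A'+A'^*+A'^*N_-A'=z\,M^*N_+M.
\]
Adding $N_+^{-1}$ to the first and $N_-^{-1}$ to the second gives
\[
\beta N_+^{-1}\beta^*=N_+^{-1}+z\,\eps^{-1}N_-(\eps^{-1})^*,\qquad
\beta'^*N_-^{-1}\beta'=N_-^{-1}+z\,M^*N_+M.
\]
These are equivalent to \eqref{eq:rows} and \eqref{eq:cols}.

It remains to show that $\eps'$ is an edge matrix. Multiply \eqref{eq:rows} by $N_-^{-1}$ and \eqref{eq:cols} by $N_+^{-1}$. The left-hand sides have the same trace, and $|V_+|=|V_-|$. Comparing constant terms, we find
\[
\sum_{w,v}\frac{\|\eps'_{wv}\|^2}{n(w)n(v)}=\sum_{w\sim v}\frac{1}{n(w)n(v)}.
\]
If $w\sim v$, then $\eps'_{wv}(1)=\pm1$, so $\|\eps'_{wv}\|^2\geq1$. Equality must hold in each case, and all other entries of $\eps'$ must vanish.
\end{proof}

\begin{lemma}\label{lem:matching}
There is an involution $\iota$ of the vertex set of $\Gamma$, exchanging $V_+$ and $V_-$, with the following properties for $w\in V_-$ and $v\in V_+$.
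\begin{enumerate}
\item If $v\neq\iota w$, then $\Phi_{wv}$ is a unit when $w\sim v$, and is zero otherwise.
\item If $v=\iota w$ and $w\not\sim v$, then $n(v)=n(w)$, and $\Phi_{wv}$ is $n(v)(1-t)$ times a unit.
\item If $v=\iota w$ and $w\sim v$, then $|n(v)-n(w)|=1$, and $\Phi_{wv}$ is neither zero nor a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_{wv}$ be $1$ if $w\sim v$ and $0$ otherwise. The diagonal entries of \eqref{eq:rows} and \eqref{eq:cols} say that every row and every column of the matrix with entries
\begin{equation}\label{eq:stochastic}
\frac{\Phi_{wv}\overline{\Phi}_{wv}-a_{wv}}{n(w)n(v)}
\end{equation}
sums to $z$. The constant term of $z$ is $2$. Also $\|\Phi_{wv}\|^2\geq a_{wv}$, because $\Phi(1)=\eps(1)$. So the matrix
\[
\nu_{wv}=\frac{\|\Phi_{wv}\|^2-a_{wv}}{2\,n(w)n(v)}
\]
is doubly stochastic.

Suppose that $w\not\sim v$ and $\Phi_{wv}\neq0$. Then $\Phi_{wv}$ vanishes at $t=1$, so it has at least two non-zero coefficients. By \eqref{eq:cong}, each is divisible by both $n(w)$ and $n(v)$. Hence $\nu_{wv}\geq1$. It follows that entries with $0<\nu_{wv}<1$ occur only at edges of $\Gamma$. A row or column containing one such entry contains another, so these edges form a subgraph with no leaf. Since $\Gamma$ is a forest, there are no such edges. Thus $\nu$ is a permutation matrix. Let $\iota$ exchange $w$ and $v$ whenever $\nu_{wv}=1$.

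If $v\neq\iota w$, then $\|\Phi_{wv}\|^2=a_{wv}$. This proves (1), and shows that the entry \eqref{eq:stochastic} is zero. For $v=\iota w$ we therefore have
\[
\Phi_{wv}\overline{\Phi}_{wv}=a_{wv}+n(w)n(v)\,z.
\]
Hence $\Phi_{wv}=t^j(\alpha+\alpha't)$ for integers $j,\alpha,\alpha'$ with $\alpha\alpha'=-n(w)n(v)$ and $|\alpha+\alpha'|=a_{wv}$.

If $w\not\sim v$, then $\alpha'=-\alpha$, and both $n(w)$ and $n(v)$ divide $\alpha$. So both equal $|\alpha|$, which proves (2). If $w\sim v$, then $\{|\alpha|,|\alpha'|\}=\{k,k+1\}$ for some $k\geq1$. By \eqref{eq:cong}, $\Phi_{wv}$ is congruent to a monomial modulo $n(v)$. So $n(v)$ divides $\alpha$ or $\alpha'$, and the same holds for $n(w)$. Both are thus at most $k+1$, and their product is $k(k+1)$. This proves (3).
\end{proof}

\subsection{The matching is almost an automorphism}\label{sub:automorphism}

Call an edge $xy$ of $\Gamma$ \emph{good} if $\iota x\sim\iota y$, and \emph{bad} otherwise. The image of a good edge under $\iota$ is again a good edge. We will use the off-diagonal entries of \eqref{eq:rows}, which state that for distinct $w,w'\in V_-$,
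\begin{equation}\label{eq:offdiag}
\sum_{v}\frac{\Phi_{wv}\overline{\Phi}_{w'v}}{n(v)}=\sum_{v}\frac{\eps_{wv}\overline{\eps}_{w'v}}{n(v)}.
\end{equation}
By Lemma~\ref{lem:matching}, row $w$ of $\Phi$ is supported on $\iota w$ and the neighbors of $w$. Since $\Gamma$ is a forest, $w$ and $w'$ have at most one common neighbor.

\begin{lemma}\label{lem:bad}
If $xy$ is a bad edge, then $\Gamma$ contains a path $x,y,m,\iota x$ of four distinct vertices with $n(m)=1$. If $x\in V_+$ and $w=\iota x$, then in addition $\Phi_{wm}/\eps_{wm}\neq\Phi_{ym}/\eps_{ym}$.
\end{lemma}

\begin{proof}
Suppose that $x\in V_+$, and put $w=\iota x$. Since $xy$ is bad, $w\neq y$ and $w\not\sim\iota y$. In particular, $\Phi_{yx}$ is a unit. The supports of rows $w$ and $y$ of $\Phi$ meet exactly in $x$ and in the common neighbor of $w$ and $y$, if there is one. We apply \eqref{eq:offdiag} to these two rows.

If there is no common neighbor, we get $\Phi_{wx}\overline{\Phi}_{yx}=0$, which is false. If the common neighbor is $x$, we get $\Phi_{wx}\overline{\Phi}_{yx}=\eps_{wx}\overline{\eps}_{yx}$. This is also false, since $\Phi_{wx}$ is not a unit. So the common neighbor is a vertex $m\neq x$, and $w\not\sim x$. The entries $\Phi_{wm}$ and $\Phi_{ym}$ are units. By Lemma~\ref{lem:matching}(2), equation \eqref{eq:offdiag} becomes
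\[
n(m)(1-t)\cdot(\text{unit})=\eps_{wm}\overline{\eps}_{ym}-\Phi_{wm}\overline{\Phi}_{ym}.
\]
The right-hand side is a difference of two units. So $n(m)=1$ and the two units are distinct. The conjugate of a unit is its inverse, so this gives the stated inequality.

If $x\in V_-$, the same argument applies to $\Phi^*$ and $\eps'^*$, with \eqref{eq:cols} in place of \eqref{eq:rows}.
\end{proof}

\begin{lemma}\label{lem:typeIII}
A component of $\Gamma$ that contains a bad edge is preserved by $\iota$, and is exceptional of type \textup{(III)}.
\end{lemma}

\begin{proof}
Let $xy$ be a bad edge with $x\in V_+$. Removing it splits its component into trees $\Theta_x\ni x$ and $\Theta_y\ni y$. Applying Lemma~\ref{lem:bad} to both orderings of the edge shows that $\iota x\in\Theta_y$ and $\iota y\in\Theta_x$.

Root $\Theta_x$ at $x$. Suppose that $a\in\Theta_x$ satisfies $\iota a\in\Theta_y$, and let $b$ be a child of $a$. If $ab$ were bad, then by Lemma~\ref{lem:bad} the path from $a$ to $\iota a$ would start with $ab$. Then $\iota a$ would be a descendant of $b$, which it is not. So $ab$ is good. Its image is a good edge, hence is not $xy$, and therefore $\iota b\in\Theta_y$. By induction, all edges of $\Theta_x$ are good and $\iota(\Theta_x)\subset\Theta_y$. The same holds with $x$ and $y$ exchanged. Thus $\iota$ restricts to an isomorphism of graphs $\Theta_x\to\Theta_y$.

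The only edge between the two halves is $xy$, and $\iota x\neq y$. So no vertex of the component is adjacent to its image. By Lemma~\ref{lem:matching}(2), $\iota$ identifies $\Theta_x$ with $-\Theta_y$. The edge $xy$ joins $y$ to the copy of $w=\iota x$, and $y$ and $w$ are neighbors of a vertex $m\in\Theta_y$ with $n(m)=1$.

It remains to show that $m$ is bivalent. Suppose that it has a third neighbor $w'$. All neighbors of $w'$ lie in $\Theta_y$, while $\iota w$ and $\iota y$ lie in $\Theta_x$. Also, $\iota w'$ lies in $\Theta_x\smallsetminus\{x\}$, so it is adjacent to neither $w$ nor $y$. Hence the support of row $w'$ of $\Phi$ meets the supports of rows $w$ and $y$ only in $m$. Equation \eqref{eq:offdiag} now gives
\[
\Phi_{wm}/\eps_{wm}=\overline{\eps}_{w'm}/\overline{\Phi}_{w'm}=\Phi_{ym}/\eps_{ym},
\]
contrary to Lemma~\ref{lem:bad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
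Suppose that the connected sum of $k\geq1$ copies of $K_\Gamma$ is rationally slice. By Proposition~\ref{prop:presentation}, this sum has a bipartite presentation whose matrix $D$ has the form \eqref{eq:D} for $k$ copies of $\Gamma$. By Theorem~\ref{thm:obstruction}, some $D^{\oplus c}$ has a completion over $\Lambda$. The matrix $D^{\oplus c}$ has the form \eqref{eq:D} for the disjoint union $\Gamma'$ of $ck$ copies of $\Gamma$. So Lemma~\ref{lem:matching} provides an involution $\iota$ of the vertices of $\Gamma'$.

By Lemma~\ref{lem:typeIII}, the components containing a bad edge are exceptional and are preserved by $\iota$. On the union of the remaining components, $\iota$ is a graph automorphism.

Suppose that $\iota$ preserves one of these remaining components. Since it fixes no vertex, it reverses an edge and exchanges the two halves of the component. The ends of this edge are the only vertices of the component adjacent to their images. By Lemma~\ref{lem:matching}(2) and (3), the component is exceptional of type (II).

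Every other component $\Theta$ is exchanged by $\iota$ with a different component, which is isomorphic to $-\Theta$ by Lemma~\ref{lem:matching}(2). Hence a non-exceptional tree occurs in $\Gamma'$ as often as its negative. Dividing by $ck$, we see that the same is true in $\Gamma$. The statement about linear independence was deduced from this in the introduction.
\end{proof}

\end{document}
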